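\documentclass[11pt]{article}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\SetArgSty{textup}
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}

\title{A Short Analysis of the Accelerated Newton--Dinkelbach Method for Two Variables Per Inequality Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dadush, Koh, Natura and V\'egh used a `look-ahead' Newton--Dinkelbach method to obtain a strongly polynomial label-correcting algorithm for linear systems with two variables per inequality. For $n$ variables and $m$ inequalities it performs $O(mn)$ iterations. Each takes $O(mn)$ time, or $O(m+n\log n)$ time for deterministic Markov decision processes. We give a short, self-contained proof of this theorem. The iteration bound comes from one observation: every path found by the method has an arc that disappears for good two iterations later. Correctness comes from one convexity argument. The proof needs no linear programming duality, flow decomposition or characterization of infeasible systems, and it treats feasible, infeasible and unbounded systems alike.
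\end{abstract}

\section{Introduction}

A \emph{two variables per inequality (2VPI)} system is a system of linear inequalities, each involving at most two variables. Deciding its feasibility reduces to the \emph{monotone (M2VPI)} case (Appendix~\ref{app:reduction}). Here we are given a directed multigraph $G=(V,E)$ with $n$ nodes and $m$ arcs, costs $c\in\R^E$ and positive gain factors $\gamma\in\R^E$, and we seek $y\in\R^V$ with
\begin{equation}\label{eq:system}
y_v\le c_e+\gamma_e y_w\qquad\text{for all } e=(v,w)\in E.
\end{equation}
If \eqref{eq:system} is feasible, let $y^{\max}_v\in\R\cup\{\infty\}$ be the supremum of $y_v$ over all solutions. Solving a \emph{deterministic Markov decision process (DMDP)} amounts to computing $y^{\max}$ for a system with $\gamma\le\1$.

For $\gamma=\1$, the Bellman--Ford algorithm solves \eqref{eq:system} by repeatedly lowering node labels. More generally, an algorithm is \emph{label-correcting} if it proceeds through a nonincreasing sequence of label vectors, each an upper bound on every solution. Dadush, Koh, Natura and V\'egh \cite{DKNV} gave the first strongly polynomial algorithm of this kind for arbitrary gain factors. We reprove their main result, with an explicit iteration count.

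\begin{theorem}\label{thm:main}
There is a strongly polynomial label-correcting algorithm that either finds that \eqref{eq:system} is infeasible, or returns $y^{\max}$ and a finite solution. It has $n$ phases, each with at most $2m+1$ iterations of the look-ahead Newton--Dinkelbach method. An iteration takes $O(mn)$ time, and $O(m+n\log n)$ time if $\gamma\le\1$. In particular, 2VPI systems are solved in $O(m^2n^2)$ time and DMDPs in $O(mn(m+n\log n))$ time.
\end{theorem}

\subsection{Our contributions}

The algorithm is that of \cite{DKNV} with a simpler initialization. Our iteration bound also applies to the original version (Remark~\ref{rem:original}). The proof differs in three places.

\begin{itemize}
\item \emph{Progress is measured from the last iterate.} We show that slope times distance to the last iterate halves in every iteration. It follows that the Bregman divergence $D_i$ between iterate $i$ and the last iterate satisfies $D_i>D_{i+2}+D_{i+3}+\cdots$. The analysis in \cite{DKNV} measures progress from a root or a maximizer, and perturbs the costs to obtain reference labels for infeasible systems. The last iterate comes with its own labels, so neither device is needed.

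\item \emph{A covering argument bounds the number of iterations.} Iterate $i$ comes with a path $P_i$, and $D_i$ is a weighted sum of nonnegative slacks along $P_i$. By the inequality above, the paths $P_{i+2},P_{i+3},\dots$ cannot cover $P_i$. This replaces the sorting of arcs and the case analysis on intervals of partial sums in \cite{DKNV}.

\item \emph{Correctness follows from convexity.} We start all labels at a symbolic large number, so that the previous phase always supplies a finite solution of the previous subsystem. Moving towards that solution shows that Bellman--Ford converges (Lemma~\ref{lem:tight}). In \cite{DKNV}, correctness rests on linear fractional programming, LP duality, generalized flow decomposition and Shostak's theorem. Separate routines there handle infinite labels and extract a finite solution. We need none of these.
\end{itemize}

\subsection{Two variables per inequality systems}

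\paragraph{Earlier algorithms}
Shostak \cite{Shostak} characterized infeasible systems by cycles and paths in $G$, and Aspvall and Shiloach \cite{AS} derived a weakly polynomial algorithm. The first strongly polynomial one is due to Megiddo \cite{Megiddo}. The algorithms of Cohen and Megiddo \cite{CM}, Hochbaum and Naor \cite{HN} and Karczmarz \cite{Karczmarz} are faster than Theorem~\ref{thm:main}, but they rely on parametric search and are not label-correcting.

\paragraph{Newton's method and the ideas we reuse}
The Newton--Dinkelbach method \cite{Dinkelbach} was analyzed for combinatorial problems by Radzik \cite{Radzik}, whose potential is the product of slope and function value. Madani \cite{Madani} applied it to DMDPs, and the ideas of releasing the variables one at a time and of using Dijkstra's algorithm are his. The Bellman--Ford oracle is essentially the Grapevine procedure of \cite{AS}. From \cite{DKNV} we take the look-ahead step, the Bregman divergence and its reading as a reduced cost, subpath monotonicity, and the aim of eliminating arcs. The alternative that a long step reduces either the slope or the remaining distance also underlies their analysis. Related arguments appear in work on quickest transshipments \cite{SST,Kamiyama}, and Kamiyama \cite{Kamiyama} also uses a product of slope and distance. Symbolic large constants are a standard tool in linear programming. All the steps we reuse are proved below.

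\paragraph{Paper organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:newton} analyzes the look-ahead method for an arbitrary concave function, and Section~\ref{sec:2vpi} proves Theorem~\ref{thm:main}. The appendix contains two routine matters: the reduction to monotone systems and the sizes of the numbers. We do not treat the results of \cite{DKNV} on submodular functions or on the unaccelerated method.

\section{Preliminaries}\label{sec:prelim}

Loops and parallel arcs are allowed. We assume that $G$ has no isolated nodes, so $n\le 2m$. Given labels $y$, the \emph{slack} of an arc $e=(v,w)$ is $s_e(y):=c_e+\gamma_ey_w-y_v$. The arc is \emph{satisfied} if $s_e(y)\ge0$ and \emph{tight} if $s_e(y)=0$. A path is tight if all its arcs are.

For a path $P$, let $\gamma(P)$ be the product of its gain factors. For $e\in P$, let $x^P_e$ be the product of the gain factors preceding $e$ on $P$, and let $x^P_e:=0$ for $e\notin P$. Put $c(P):=c^\top x^P$. If $P$ leads from $v$ to $w$, then telescoping gives
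\begin{equation}\label{eq:telescope}
c(P)+\gamma(P)y_w-y_v=s(y)^\top x^P .
\end{equation}
Thus, if $y$ satisfies all arcs, then $y_v\le c(P)+\gamma(P)y_w$, with equality exactly when $P$ is tight.

\emph{Updating} the arc $e=(v,w)$ means replacing $y_v$ by $\min\{y_v,\,c_e+\gamma_ey_w\}$. If $z$ satisfies all arcs and $z\le y$, then $z\le y$ still holds after an update.

The coordinatewise maximum of two solutions is a solution. Hence, if we impose a finite upper bound on every variable and the system stays feasible, it has a \emph{greatest} solution, namely any maximizer of $\sum_v y_v$ (cf.~\cite{CV}).

\section{The Accelerated Newton--Dinkelbach Method}\label{sec:newton}

Let $f:\R\to\R\cup\{-\infty\}$ be concave. An oracle returns $f(\delta)$ and, if this is finite, a supergradient $g(\delta)$. That is, the line through $(\delta,f(\delta))$ with slope $g(\delta)$, which we call the \emph{tangent} at $\delta$, is nowhere below $f$. Call $\delta$ \emph{active} if $-\infty<f(\delta)<0$ and $g(\delta)<0$.

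Every point between two active points is active. Indeed, $f$ is finite there by concavity, it is negative because of the tangent at the left point, and supergradients are nonincreasing.

\begin{algorithm}[ht]
\caption{\textsc{Look-aheadNewton} \cite{DKNV}}\label{alg:newton}
\Input{An oracle for $f$, and $\delta_1$ with $-\infty<f(\delta_1)\le0$ and $g(\delta_1)<0$.}
\Output{The largest root of $f$, or \texttt{NO ROOT}.}
$i\gets1$\;
\While{$\delta_i$ is active}{
  $\nu_i\gets\delta_i-f(\delta_i)/g(\delta_i)$\;
  \leIf{$2\nu_i-\delta_i$ is active}{$\delta_{i+1}\gets2\nu_i-\delta_i$}{$\delta_{i+1}\gets\nu_i$}
  $i\gets i+1$\;
}
\leIf{$f(\delta_i)=0$}{\Return $\delta_i$}{\Return \texttt{NO ROOT}}
\end{algorithm}

Write $g_i:=g(\delta_i)$, and let $L_i$ be the tangent at $\delta_i$. If $\delta_i$ is active, then $\nu_i$ is the root of $L_i$ and $\delta_{i+1}\le\nu_i<\delta_i$.

\begin{lemma}\label{lem:newton}
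Every iterate has $f(\delta_i)\le0$ and $f<0$ on $(\delta_i,\infty)$. If Algorithm~\ref{alg:newton} returns \texttt{NO ROOT}, then $f<0$ everywhere.
\end{lemma}

\begin{proof}
For $\delta_1$ and for an active point, the first claim follows from the tangent at that point. For $\nu_i$ it follows from $L_i$. If \texttt{NO ROOT} is returned at $\delta_i$, then either $f(\delta_i)<0$ and $g_i\ge0$, or $f(\delta_i)=-\infty$. In both cases $f<0$ on $(-\infty,\delta_i]$: by the tangent in the first, and by concavity and $f(\delta_1)>-\infty$ in the second.
\end{proof}

The next lemma is all we need to know about the rate of convergence.

\begin{lemma}\label{lem:decay}
Suppose that $\delta_1,\dots,\delta_\ell$ are active, and let $D_i:=L_i(\delta_\ell)-f(\delta_\ell)$. For every $i<\ell$, we have $g_i<g_{i+1}$ and
\[
D_i>\sum_{j=i+2}^{\ell}D_j .
\]
\end{lemma}

\begin{proof}
The line $L_{i+1}$ is negative at $\delta_{i+1}$, where $L_i$ is nonnegative, and it is at least $L_i$ at $\delta_i$. Hence $g_i<g_{i+1}<0$. Define
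\[
\Phi_i:=|g_i|\,(\delta_i-\delta_\ell).
\]
Both factors are nonnegative and decreasing in $i$. We claim that one of them halves in each iteration. If $\delta_{i+1}=2\nu_i-\delta_i$, then
\[
-\tfrac12|g_i|(\delta_i-\delta_{i+1})=f(\delta_i)\le L_{i+1}(\delta_i)<-|g_{i+1}|(\delta_i-\delta_{i+1}),
\]
so the slope halves. Otherwise $2\nu_i-\delta_i$ is not active, so it does not lie between $\delta_\ell$ and $\delta_i$. Then $2\delta_{i+1}-\delta_i\le\delta_\ell$, so the distance halves. In both cases $\Phi_{i+1}\le\Phi_i/2$.

For $j\le\ell$ we have $f(\delta_j)\le L_\ell(\delta_j)\le f(\delta_\ell)$, and therefore $D_j=\Phi_j+f(\delta_j)-f(\delta_\ell)\le\Phi_j$. Since $f(\delta_\ell)<0$, we conclude that
\begin{equation}\label{eq:chain}
D_i>L_i(\delta_\ell)=|g_i|(\nu_i-\delta_\ell)\ge\Phi_{i+1}\ge\sum_{j=i+2}^\ell\Phi_j\ge\sum_{j=i+2}^\ell D_j .\qedhere
\end{equation}
\end{proof}

\begin{remark}
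The proof also gives $D_{i+2}\le\Phi_{i+1}/2<D_i/2$, which recovers the $O(m\log m)$ bound of \cite{DKNV} for linear fractional combinatorial optimization. There $f(\delta)=\min_{x\in\mathcal D}(c-\delta d)^\top x$ with $\mathcal D\subseteq\{0,1\}^m$. If $x_i$ is the minimizer that defines $L_i$, then $D_i=(c-\delta_\ell d)^\top(x_i-x_\ell)$. As in \cite{DKNV}, one concludes with Goemans' lemma \cite{Radzik}: a sequence of positive numbers $w^\top z$, with $w\in\R^m$ fixed and $z\in\{-1,0,1\}^m$, each at most half its predecessor, has $O(m\log m)$ terms. This remark is not used below.
\end{remark}

\section{Monotone Two Variables Per Inequality Systems}\label{sec:2vpi}

The algorithm adds the constraints in $n$ phases. Each phase adds the arcs leaving one node $u$ and finds the new value of $y_u$ as the root of a concave function. We first describe this function.

\subsection{A parametric formulation}\label{sec:param}

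Let $H$ arise from a subgraph of $G$ by adding a copy $u'$ of $u$ and redirecting to $u'$ all arcs that enter $u$. Thus no arc of $H$ enters $u$, and none leaves $u'$. Suppose that $b\in\R^{V\cup\{u'\}}$ satisfies all arcs of $H$. For $\delta\in\R$, let
\[
Q(\delta):=\bigl\{y\in\R^{V\cup\{u'\}}:\ y\text{ satisfies all arcs of }H,\quad y_V\le b_V,\quad y_{u'}\le\delta\bigr\}.
\]
If $Q(\delta)=\emptyset$, put $f(\delta):=-\infty$. Otherwise, let $y(\delta)$ be the greatest element of $Q(\delta)$ and put
\[
f(\delta):=y_u(\delta)-\delta .
\]
Note that $y_{u'}(\delta)=\delta$, since no arc leaves $u'$. The function $f$ is concave because the constraints are linear in $(y,\delta)$.

\begin{lemma}\label{lem:tight}
If $Q(\delta)\neq\emptyset$, then every $v\in V$ has $y_v(\delta)=b_v$ or has a path to $u'$ that is tight for $y(\delta)$.
\end{lemma}

\begin{proof}
Let $y=y(\delta)$, and let $U\subseteq V$ be the set of nodes with no tight path to $u'$. For a small $\varepsilon>0$, raise $y_v$ to $(1-\varepsilon)y_v+\varepsilon b_v$ for all $v\in U$. Arcs inside $U$ stay satisfied by convexity. Arcs leaving $U$ stay satisfied because they were not tight. For all other arcs, the label of the tail is unchanged and that of the head does not decrease. So the new vector is in $Q(\delta)$. As $y$ is the greatest element, $y=b$ on $U$.
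\end{proof}

\begin{lemma}\label{lem:oracle}
In $O(mn)$ time, one can compute $f(\delta)$ and, if it is finite, $y(\delta)$ and a supergradient. The supergradient is $-1$ if $y_u(\delta)=b_u$. Otherwise it is $\gamma(P)-1$ for a $u$-$u'$ path $P$ that is tight for $y(\delta)$.
\end{lemma}

\begin{proof}
Start with $z_V=b_V$ and $z_{u'}=\delta$, and make $n$ passes, each updating every arc of $H$. Throughout, $z$ is an upper bound on $Q(\delta)$. Suppose $Q(\delta)\ne\emptyset$. By induction, after $k$ passes we have $z_v=y_v(\delta)$ whenever $v$ has a tight path to $u'$ with at most $k$ arcs. Nodes with no tight path are correct from the start, by Lemma~\ref{lem:tight}. Hence $z=y(\delta)$ at the end. If instead $Q(\delta)=\emptyset$, then $z$ violates some arc, which we detect.

If $y_u(\delta)<b_u$, a search among the tight arcs finds $P$, again by Lemma~\ref{lem:tight}. For every $t\in\R$ we have $f(t)\le b_u-t$ and, by \eqref{eq:telescope}, $f(t)\le c(P)+\gamma(P)t-t$. The relevant bound holds with equality at $t=\delta$, so its slope is a supergradient.
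\end{proof}

\subsection{A strongly polynomial label-correcting algorithm}\label{sec:main}

Let $M$ be a real number, to be made symbolic later. Order the nodes as $u_1,\dots,u_n$, and let $G^{(k)}$ be the spanning subgraph formed by the $m_k$ arcs with tails in $\{u_1,\dots,u_k\}$. Let $S_k$ be the set of vectors $z\le M\1$ that satisfy all arcs of $G^{(k)}$.

\begin{algorithm}[ht]
\caption{Label-correcting algorithm}\label{alg:main}
\Input{An M2VPI system $(G,c,\gamma)$ and a number $M$.}
\Output{The greatest element of $S_n$, or \texttt{INFEASIBLE} if $S_n=\emptyset$.}
$y\gets M\1$\;
\For{$k=1$ \KwTo $n$}{
  $u\gets u_k$; \ form $H$ from $G^{(k)}$ by splitting $u$ into $u$ and $u'$\;
  $b_V\gets y$; \ $b_{u'}\gets y_u$; \ in $b$, update every arc of $H$ leaving $u$\label{line:b}\;
  $\delta^*\gets\textsc{Look-aheadNewton}(f,b_{u'})$, with the oracle of Lemma~\ref{lem:oracle}\;
  \lIf{$\delta^*=\texttt{NO ROOT}$}{\Return \texttt{INFEASIBLE}}
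  $y\gets y(\delta^*)_V$\;
}
\Return $y$\;
\end{algorithm}

\begin{theorem}\label{thm:correct}
If phase $k$ returns \texttt{INFEASIBLE}, then $S_k=\emptyset$. Otherwise it ends with $y$ equal to the greatest element of $S_k$. The vectors $y(\delta_i)_V$ at the iterates of the phase are upper bounds on $S_k$.
\end{theorem}

\begin{proof}
By induction, the phase starts with the greatest element $y$ of $S_{k-1}$. The updates in Line~\ref{line:b} satisfy the new arcs and violate no old one, since no arc enters $u$. So $b$ satisfies all arcs of $H$, and $y(b_{u'})=b$. Hence $f(b_{u'})=b_u-b_{u'}\le0$, the oracle returns the slope $-1$, and $b_{u'}$ is a valid starting point.

Let $z\in S_k$, and extend it by $z_{u'}:=z_u$. Then $z$ satisfies all arcs of $H$, and $z\le b$ because $S_k\subseteq S_{k-1}$ and updates preserve upper bounds. Thus $z\in Q(z_u)$ and $f(z_u)\ge0$. By Lemma~\ref{lem:newton}, \texttt{NO ROOT} is not returned and $z_u\le\delta_i$ for every iterate. Hence $z\in Q(\delta_i)$ and $z\le y(\delta_i)$.

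Conversely, if a root $\delta^*$ is returned, then $y_u(\delta^*)=\delta^*=y_{u'}(\delta^*)$, so $y(\delta^*)_V\in S_k$.
\end{proof}

The sets $Q(\delta_i)$ shrink as $i$ grows, so the vectors $y(\delta_i)_V$ are nonincreasing, and they are at most $b_V\le y$. The algorithm is therefore label-correcting.

To bound the number of iterations, we use the subpath monotonicity property of \cite{DKNV}.

\begin{lemma}\label{lem:subpath}
Let $y$ and $z$ satisfy all arcs of $H$, with $y_{u'}>z_{u'}$. Let $P$ and $R$ be $u$-$u'$ paths that are tight for $y$ and $z$, respectively. Then $x^P_e\le x^R_e$ for every common arc $e$.
\end{lemma}

\begin{proof}
Let $v$ be the tail of $e$, and let $A$ and $B$ be the parts of $P$ and $R$ from $u$ to $v$. The rest of $P$ is tight for $y$ and satisfied by $z$, so $y_v>z_v$ by \eqref{eq:telescope}. Also by \eqref{eq:telescope},
\[
c(A)+\gamma(A)y_v=y_u\le c(B)+\gamma(B)y_v,\qquad c(B)+\gamma(B)z_v=z_u\le c(A)+\gamma(A)z_v .
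\]
Adding these gives $(\gamma(B)-\gamma(A))(y_v-z_v)\ge0$. Hence $x^P_e=\gamma(A)\le\gamma(B)=x^R_e$.
\end{proof}

\begin{theorem}\label{thm:iterations}
In phase $k$, Algorithm~\ref{alg:newton} performs at most $2m_k+1$ iterations.
\end{theorem}

\begin{proof}
Suppose that $\delta_1,\dots,\delta_\ell$ are active, and let $2\le i\le\ell$. By Lemma~\ref{lem:decay}, $g_i>g_1\ge-1$. So $g_i$ comes from a $u$-$u'$ path $P_i$ that is tight for $y(\delta_i)$, and $L_i(t)=c(P_i)+\gamma(P_i)t-t$. Let $s\ge0$ be the slack vector of $y(\delta_\ell)$. By \eqref{eq:telescope},
\[
D_i=c(P_i)+\gamma(P_i)\delta_\ell-y_u(\delta_\ell)=s^\top x^{P_i}.
\]
We claim that \emph{some arc of $P_i$ lies on none of $P_{i+2},\dots,P_\ell$}. Otherwise, $i\le\ell-2$ and Lemma~\ref{lem:subpath} gives $x^{P_i}\le\sum_{j=i+2}^\ell x^{P_j}$. Multiplying by $s$ yields $D_i\le\sum_{j=i+2}^\ell D_j$, which contradicts Lemma~\ref{lem:decay}.

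Charge $i$ to such an arc. The last path that contains this arc is $P_i$ or $P_{i+1}$, so no arc is charged more than twice. Hence $\ell-1\le2m_k$.
\end{proof}

\begin{remark}\label{rem:original}
The original algorithm of \cite{DKNV} uses the same graph $H$, but has no upper bounds $b$ and starts from a different point. Its oracle also returns either $-1$ or $\gamma(P)-1$ for a $u$-$u'$ path $P$ attaining $f(\delta)$. The proof of Theorem~\ref{thm:iterations} applies to it unchanged. In place of $y(\delta_i)$, take any vector that satisfies the arcs of $H$, has $y_{u'}=\delta_i$, and maximizes $y_u$ subject to this. The path $P_i$ is tight for that vector by \eqref{eq:telescope}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} multiplies and divides only by constants and by numbers formed from gain factors. We can therefore treat $M$ as a symbol, store every number in the form $p+qM$, and compare numbers lexicographically by $(q,p)$. This costs a constant factor in time. Each comparison agrees with the real one for all $M$ beyond an explicit threshold; let $M_0$ be the largest threshold met so far. Then the symbolic run coincides with the real run for every $M>M_0$, so Theorems~\ref{thm:correct} and~\ref{thm:iterations} apply to it.

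Every solution $z$ of \eqref{eq:system} lies in $S_n$ for all large $M$. Hence, if the run returns \texttt{INFEASIBLE}, then \eqref{eq:system} is infeasible. Otherwise it returns $p+Mq$, which is the greatest element of $S_n$ for every $M>M_0$. Substituting $M=M_0+1$ gives a finite solution, and letting $M\to\infty$ gives $y^{\max}$. In the same limit, the intermediate labels form a nonincreasing sequence of upper bounds on all solutions.

Each iteration calls the oracle at most twice. This takes $O(mn)$ time by Lemma~\ref{lem:oracle}, and $O(m+n\log n)$ time if $\gamma\le\1$ by Lemma~\ref{lem:dijkstra} below. All numbers have polynomial size by Appendix~\ref{app:size}.
\end{proof}

\subsection{Deterministic Markov decision processes}\label{sec:dmdp}

When $\gamma\le\1$, Dijkstra's algorithm can replace Bellman--Ford, as in \cite{Madani,DKNV}. Note that the oracle is only called at points $\delta\le\delta_1=b_{u'}$.

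\begin{lemma}\label{lem:dijkstra}
If $\gamma\le\1$ and $\delta\le b_{u'}$, then the oracle of Lemma~\ref{lem:oracle} can be implemented in $O(m+n\log n)$ time.
\end{lemma}

\begin{proof}
Start again with $z_V=b_V$ and $z_{u'}=\delta$, and call $r_v:=b_v-z_v\ge0$ the \emph{drop} at $v$. Repeatedly \emph{scan} an unscanned node $w$ of largest drop, by updating all arcs that enter it. Updating $e=(v,w)$ replaces $r_v$ by $\max\{r_v,\,\gamma_er_w-s_e(b)\}$, and $\gamma_er_w-s_e(b)\le r_w$. Hence the nodes are scanned in nonincreasing order of drop, and the label of a node never changes once its scan begins. So an arc stays satisfied after its head has been scanned. At the end $z\in Q(\delta)$, and $z$ is an upper bound on $Q(\delta)$. Thus $z=y(\delta)$, and the supergradient is found as before.

We use $O(n)$ insertions, $O(n)$ extractions and $O(m)$ key improvements in a priority queue. With Fibonacci heaps \cite{FT}, these take $O(m+n\log n)$ time in total.
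\end{proof}

\appendix

\section{Routine Details}

\subsection{From 2VPI to M2VPI}\label{app:reduction}

We recall the reduction of \cite{ERW,HMNT}. Write every inequality as $\alpha\sigma y_v+\beta\tau y_w\le\kappa$ with $\alpha,\beta>0$ and signs $\sigma,\tau\in\{+,-\}$. We allow $v=w$, which covers inequalities in one variable. Introduce variables $y_v^+$ and $y_v^-$ for each $v$, and replace the inequality by
\[
\alpha y_v^{\sigma}-\beta y_w^{-\tau}\le\kappa,\qquad \beta y_w^{\tau}-\alpha y_v^{-\sigma}\le\kappa .
\]
After scaling, both have the form \eqref{eq:system}. A solution $y$ of the old system gives the solution $y^\pm=\pm y$ of the new one. Conversely, averaging the two inequalities shows that a solution of the new system gives the solution $y=(y^+-y^-)/2$ of the old one.

\subsection{Sizes of the numbers}\label{app:size}

Let the input be rational, and let the size of $p+qM$ be that of the pair $(p,q)$. At the end of phase $k$, the vector $y=p+Mq$ is the greatest element of the polyhedron $S_k$, hence a vertex, for all large $M$. Some nonsingular system of $n$ constraints defines this vertex for infinitely many $M$. By Cramer's rule, $p$ and $q$ have polynomial size. So sizes do not accumulate from phase to phase, and $b$ has polynomial size.

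Within a phase, each $\nu_i$ equals $b_u$ or $c(P)/(1-\gamma(P))$ for a path $P$. Each point passed to the oracle is a combination of $b_{u'}$ and $O(m)$ such numbers, with coefficients in $\{0,\pm1,\pm2\}$. The oracle starts afresh from $b$ and that point, and performs $O(mn)$ updates. Each update applies an affine map with input coefficients to a single label. Hence all labels, slopes and thresholds have polynomial size.

\end{document}
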